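\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[Complexities of simple modules]{The complexities of simple modules in Rouquier blocks and defect two blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Lim and Tan on symmetric groups in characteristic $p$. In a Rouquier block of weight $w<p$, every simple module has complexity $w$. For odd $p$, every simple module of weight $2$ has complexity $2$, apart from $D^{(p+1,1^{p-1})}$, whose complexity is $1$. The proofs use neither the Chuang--Kessar equivalence nor the structure theory of defect two blocks.
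\end{abstract}

\maketitle

\section{Introduction}

The complexity of a module for a finite group is the rate of growth of its minimal projective resolution. It is at most the $p$-rank of a defect group of the block of the module, which for a symmetric group is the weight of the block. Whether a given simple module attains this bound is hard to decide, since simple modules are rarely known explicitly.

For symmetric groups there are results on completely splittable modules \cite{HN}, on hook partitions \cite{Lim,LW} and on some two-part partitions \cite{Jiang}. Lim and Tan \cite[Theorems 3.3 and 4.9]{LT} settled the question for two entire classes of blocks. The purpose of this paper is to give simpler proofs of both of their theorems.

The first class is that of Rouquier blocks of weight $w<p$, where all simple modules have complexity $w$ (Theorem \ref{T:Rouq}). Lim and Tan deduce this from the Morita equivalence of Chuang and Kessar \cite{CK}. We borrow from \cite{CK} only an idempotent and an abacus lemma, which we reprove. A counting argument then shows that this idempotent takes each simple module to a non-zero semi-simple module for a Young subgroup, and the theorem follows.

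The second class is that of blocks of weight $2$ for odd $p$, where $D^{(p+1,1^{p-1})}$ has complexity $1$ and all other simple modules have complexity $2$ (Theorem \ref{T:wt2}). The only earlier proof that we know is the one in \cite{LT}. It reduces to Rouquier blocks and to $\sym{2p}$ by results of Schroll and Tan, uses Mikaelian's description of the restrictions of simple modules to $\sym{p}\times\sym{p}$, and ends with a case-by-case count of Jordan blocks for a product of two $p$-cycles. We replace this analysis by a general fact, proved by taking a trace: \emph{if a simple module has complexity $1$ and a $p$-cycle does not act freely on it, then it has weight $1$} (Proposition \ref{P:key}). A short minimal counterexample argument on the abacus does the rest.

Proposition \ref{P:key} is in the spirit of Kn\"orr's theorem on vertices of simple modules \cite{Knorr}. The first step of its proof is a case of Benson's equivalence for modules whose variety is a line \cite{Benson95} (see also \cite{CR}), and the use of a trace to detect summands of dimension prime to $p$ is familiar from \cite{BC}. From \cite{LT} we retain the appeal to Carlson's connectedness theorem, the transfer of complexities between blocks by the branching rules, and the treatment of $D^{(p+1,1^{p-1})}$. Similar reductions by branching are applied to self-extensions in \cite{GKM}.

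Section \ref{S:prelim} recalls the standard results that we use. Rouquier blocks are treated in Section \ref{S:Rouq}, and defect two blocks in Section \ref{S:wt2}.

\section{Preliminaries}\label{S:prelim}

Throughout, $\F$ is an algebraically closed field of characteristic $p>0$, and modules are finite-dimensional left modules. Our general references are \cite{Alperin,Benson,JK,Kleshchev}.

\subsection{Varieties and complexities}

Let $G$ be a finite group and $M$ an $\F G$-module. The complexity $c(M)$ is the dimension of the cohomological variety $V_G(M)\subseteq V_G$. It is zero exactly when $M$ is projective, and it does not increase under restriction, induction or passage to a direct summand. It is unchanged by restriction to a Sylow $p$-subgroup, and it equals the $p$-rank of $G$ if $p\nmid\dim M$.

If $Q\leq G$ has order $p$, we write $\ell_G(Q)$ for the image of the line $V_Q$ in $V_G$. The following results are in \cite[Chapter 5]{Benson}. Part (ii) comes from Quillen's stratification, and part (iii) is Carlson's connectedness theorem.

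\begin{thm}\label{T:var}
Let $K\leq G$, and let $M$ and $M'$ be $\F G$-modules.
\begin{enumerate}
\item[(i)] $V_K(M)$ is the preimage of $V_G(M)$ in $V_K$, and $V_G(\Hom_\F(M,M'))=V_G(M)\cap V_G(M')$.
\item[(ii)] The preimage of $\ell_G(Q)$ in $V_K$ is the union of $\{0\}$ and the lines $\ell_K(Q')$, where $Q'\leq K$ is $G$-conjugate to $Q$. Non-conjugate subgroups of order $p$ give lines which meet only in $0$.
\item[(iii)] If $M$ is indecomposable and $c(M)=1$, then $V_G(M)$ is a single line.
\end{enumerate}
\end{thm}

\subsection{Relative traces and blocks}

We write $\Tr_K^G$ for the relative trace, and $\tr$ for the trace of a linear map. If $W$ is a projective $\F G$-module, then $\Tr_1^G$ induces an isomorphism from the coinvariants of $W$ to its invariants.

We need one consequence of Nagao's theorem and Brauer's first main theorem \cite[\S14]{Alperin}.

\begin{thm}\label{T:Nagao}
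Let $M$ be an indecomposable $\F G$-module and $Q$ a $p$-subgroup of $G$. Suppose that the restriction of $M$ to $N_G(Q)$ has an indecomposable summand with vertex $Q$, lying in a block with defect group $Q$. Then the block of $M$ has defect group $Q$.
\end{thm}

\subsection{Partitions}

We display a partition $\lambda$ on an abacus whose positions are the integers, with \emph{beads} at $\lambda_k-k$ ($k\geq1$) and \emph{gaps} elsewhere. For $i\in\Z/p\Z$, \emph{runner} $i$ consists of the positions of residue $i$. Moving a bead from $s$ to a gap $t>s$ adds a rim hook of length $t-s$, whose leg length is the number of beads strictly between $s$ and $t$.

A runner is \emph{flush} if all its beads precede all its gaps. Sliding beads back along their runners until every runner is flush produces the $p$-core of $\lambda$, and the number of steps taken is the \emph{weight} of $\lambda$. The partitions with a given core correspond bijectively to their $p$-quotients, which consist of one partition for each runner.

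The partition $\lambda$ is $p$-regular unless some gap is immediately followed by $p$ consecutive beads. It is $p$-restricted (that is, its conjugate $\lambda'$ is $p$-regular) unless some bead is immediately preceded by $p$ consecutive gaps.

\subsection{Symmetric groups}

The simple $\F\sym{n}$-modules are the heads $D^\lambda$ of the Specht modules $S^\lambda$, for $p$-regular $\lambda$. For $p$-restricted $\mu$, the module $D^{\mu'}\otimes\sgn$ is a composition factor of $S^\mu$, and this gives a second labelling of the simple modules.

Blocks are determined by core and weight. A block of weight $w$ has a Sylow $p$-subgroup of $\sym{wp}$ as a defect group. Its simple modules therefore have complexity at most $w$, and they are projective only if $w=0$.

For odd $p$, the principal block of $\F\sym{p}$ is a Brauer tree algebra whose tree is a line. Its Specht modules are labelled by the hooks $\eta_a=(a+1,1^{p-1-a})$, for $0\leq a\leq p-1$. Its simple modules are the $D_a=D^{\eta_a}$, for $1\leq a\leq p-1$, and they have dimensions prime to $p$. The composition factors of $S^{\eta_a}$ are among $D_a$ and $D_{a+1}$, and $\Ext^1(D_a,D_b)=0$ unless $|a-b|=1$.

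\subsection{Restriction and induction}

To form the \emph{$i$-signature} of $\lambda$, read the positions $x$ on runner $i$ in increasing order. Record $+$ if $x-1$ is a bead and $x$ a gap, and $-$ if $x-1$ is a gap and $x$ a bead. After adjacent pairs $-+$ have been deleted repeatedly, there remain $\varphi_i(\lambda)$ plus signs followed by $\eps_i(\lambda)$ minus signs. The partition $\tilde e_i\lambda$ is obtained by moving the bead at the first remaining $-$ from $x$ to $x-1$, and $\tilde f_i\lambda$ by moving the bead at the last remaining $+$ from $x-1$ to $x$. These operations are mutually inverse and preserve $p$-regularity.

The difference $m_i=\varphi_i(\lambda)-\eps_i(\lambda)$ depends only on the core of $\lambda$. If the first gaps of the core on runners $i-1$ and $i$ are $q$ and $q'$, then $m_i=(q+1-q')/p$.

\begin{thm}[{see \cite[Section 11.2]{Kleshchev}}]\label{T:branch}
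Let $\lambda$ be a $p$-regular partition of $n$, and put $\eps=\eps_i(\lambda)$ and $\varphi=\varphi_i(\lambda)$.
\begin{enumerate}
\item[(i)] $D^{\tilde e_i^{\eps}\lambda}$ is a summand of the restriction of $D^\lambda$ to $\sym{n-\eps}$, and $D^{\tilde f_i^{\varphi}\lambda}$ is a summand of the module induced from $D^\lambda$ to $\sym{n+\varphi}$.
\item[(ii)] If $\eps=1$ and $\eps_j(\lambda)=0$ for all $j\neq i$, then the restriction of $D^\lambda$ to $\sym{n-1}$ is $D^{\tilde e_i\lambda}$.
\item[(iii)] If $D^{\lambda^*}=D^\lambda\otimes\sgn$, then $\lambda^*$ has the same weight as $\lambda$, and $\eps_{-i}(\lambda^*)=\eps$ and $\varphi_{-i}(\lambda^*)=\varphi$.
\end{enumerate}
\end{thm}

We also recall the standard formula for the change of weight.

\begin{lem}\label{L:weight}
If $\lambda$ has weight $w$, then $\tilde e_i^{\eps}\lambda$ and $\tilde f_i^{\varphi}\lambda$ have weight $w-\eps\varphi$.
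\end{lem}

\begin{proof}
Up to an additive constant, the size of a core is the sum of the squares of its first gaps, divided by $2p$. Adding $k$ nodes of residue $i$ (or removing $-k$ of them) replaces $(q,q')$ by $(q-kp,q'+kp)$. The size of the core thus changes by $k-pk(m_i-k)$, and the weight by $k(m_i-k)$. Now take $k=-\eps$ and $k=\varphi$.
\end{proof}

When $\eps\varphi=0$, and only then, we define $s_i\lambda=\tilde e_i^{\eps}\tilde f_i^{\varphi}\lambda$. It has the same weight as $\lambda$, and $s_is_i\lambda=\lambda$. Applying Theorem \ref{T:branch}(i) in both directions gives
\begin{equation}\label{E:same}
c(D^{s_i\lambda})=c(D^\lambda),
\end{equation}
as in \cite[Corollary 3.5]{LT}. The core of $s_i\lambda$ is obtained from that of $\lambda$ by \emph{interchanging runners} $i-1$ and $i$, that is, by exchanging the contents of $x-1$ and $x$ for all $x\equiv i$. If the $i$-signature involves only one kind of sign, then $s_i\lambda$ itself is obtained from $\lambda$ in this way.

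\section{Rouquier blocks}\label{S:Rouq}

Let $B$ be a block of $\F\sym{n}$ with core $\kappa$ and weight $w$, and let $q_0<\dots<q_{p-1}$ be the first gaps on the runners of $\kappa$. Then $B$ is a \emph{Rouquier block} if
\[
q_a-q_{a-1}>(w-1)p\qquad(1\leq a\leq p-1).
\]
This is the definition of \cite{LT}, written in terms of positions. In this section $B$ is a Rouquier block with $2\leq w<p$, unless stated otherwise.

We say that the runner containing $q_a$, and each position on it, has \emph{rank} $a$. Let $\lambda$ have core $\kappa$ and weight at most $w$. Write $w_a(\lambda)$ for the part of its weight contributed by the runner of rank $a$, and put
\[
h(\lambda)=\sum_a a\,w_a(\lambda).
\]
The beads of rank $a$ are at most $q_a+(w_a(\lambda)-1)p$, and the gaps of rank $b$ are at least $q_b-w_b(\lambda)p$. Hence
\begin{equation}\label{E:R}
\text{if $a<b$, every bead of $\lambda$ of rank $a$ precedes every gap of rank $b$.}
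\end{equation}
The next lemma is known; part (ii) is due to Chuang and Kessar \cite{CK}.

\begin{lem}\label{L:abacus}
Let $\lambda$ have core $\kappa$ and weight at most $w$.
\begin{enumerate}
\item[(i)] $\lambda$ is $p$-regular if and only if $w_0(\lambda)=0$, and $p$-restricted if and only if $w_{p-1}(\lambda)=0$.
\item[(ii)] If $\mu\subset\lambda$ has core $\kappa$ and size $|\lambda|-p$, then $\lambda/\mu$ is a rim hook of leg length $p-1-a$, where $a=h(\lambda)-h(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\lambda$ has a gap at $s$ and a bead at $s+p$, of rank $a$. By \eqref{E:R}, a position between them is a gap if its rank is less than $a$, and a bead otherwise. So exactly $p-1-a$ beads lie between them. The cases $a=0$ and $a=p-1$ give (i).

For (ii), let $y_1<\dots<y_l$ be the beads of $\mu$ which are gaps of $\lambda$, and let $z_1<\dots<z_l$ be the beads of $\lambda$ which are gaps of $\mu$. Since $\mu\subset\lambda$, we have $y_k<z_k$ for all $k$, and $\sum_k(z_k-y_k)=p$. By \eqref{E:R}, the rank of $z_k$ is at least that of $y_k$. The two lists of ranks agree up to order, because the cores agree. Hence $y_k$ and $z_k$ have the same rank for every $k$. This forces $l=1$ and $z_1=y_1+p$, and the first paragraph applies.
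\end{proof}

Put $r=|\kappa|$ and $L=\sym{r}\times(\sym{p})^w\leq\sym{n}$. For $0\leq k\leq w$, let $e_k$ be the idempotent of the block with core $\kappa$ of $\Z_p\sym{r+kp}$, where $\Z_p$ denotes the $p$-adic integers. For $1\leq k\leq w$, let $b_k$ be the principal block idempotent of the $k$th factor $\sym{p}$ of $L$. These idempotents commute with each other and with $L$. Following \cite{CK}, put
\[
e=e_0e_1\cdots e_w\,b_1\cdots b_w.
\]
For any $\F\sym{n}$-module $M$, the subspace $eM$ is a summand of the restriction of $M$ to $L$. Its composition factors have the form
\begin{equation}\label{E:simple}
S^\kappa\boxtimes D_{c_1}\boxtimes\dots\boxtimes D_{c_w},
\end{equation}
and we call $c_1+\dots+c_w$ the \emph{degree} of this simple module.

\begin{lem}\label{L:trunc}
\hfill
\begin{enumerate}
\item[(i)] If $S^\lambda$ lies in $B$, then every composition factor of $eS^\lambda$ has degree at least $h(\lambda)$ and at most $h(\lambda)+w$.
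\item[(ii)] If $D$ is a simple module lying in $B$, then $eD\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Littlewood--Richardson rule, the skew character of a rim hook of length $p$ and leg length $p-1-a$ has just one hook constituent, namely $\chi^{\eta_a}$, and it occurs once. So Lemma \ref{L:abacus}(ii) shows that, over $\Z_p$, the character of $eS^\lambda$ is
\[
\sum\chi^\kappa\times\chi^{\eta_{a_1}}\times\dots\times\chi^{\eta_{a_w}}.
\]
Here the sum is over the chains $\kappa=\nu^0\subset\nu^1\subset\dots\subset\nu^w=\lambda$ in which $\nu^k$ has core $\kappa$ and weight $k$, and $a_k=h(\nu^k)-h(\nu^{k-1})$. Since $\sum_k a_k=h(\lambda)$, part (i) follows.

For (ii) we adapt the usual argument for source idempotents. Take $\lambda=(\kappa_1+wp,\kappa_2,\dotsc)$. There is only one chain, and it has $a_k=p-1$ for all $k$, so $eS^\lambda$ has the same dimension as $S^\kappa$. Taking traces, we see that the central element $z=\sum_{g\in\sym{n}/L}geg^{-1}$ acts on $S^\lambda$ as the scalar
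\[
\frac{|\sym{n}:L|\,\dim S^\kappa}{\dim S^\lambda}=\frac{\Pi(\lambda)}{\Pi(\kappa)\,(p!)^w},
\]
where $\Pi$ denotes the product of the hook lengths. The hook lengths of $\lambda$ divisible by $p$ are $p,2p,\dots,wp$, and $\kappa$ has none. As $w<p$, the scalar is a unit of $\Z_p$. The centre of $B$ is local, so $z$ acts invertibly on $D$, and therefore $eD\neq0$.
\end{proof}

\begin{thm}\label{T:Rouq}
Every simple module lying in a Rouquier block of weight $w<p$ has complexity $w$.
\end{thm}

\begin{proof}
This is clear for $w\leq1$, so we keep the assumptions above. Each simple module $D$ in $B$ has a $p$-regular label $\lambda_D$ and a $p$-restricted label $\mu_D$, and is a composition factor of both Specht modules. By Lemma \ref{L:trunc}(i), the degree $d$ of any composition factor of $eD$ satisfies
\[
h(\lambda_D)\leq d\leq h(\mu_D)+w.
\]
Since $eD\neq0$, the integer $\delta_D=h(\mu_D)+w-h(\lambda_D)$ is non-negative.

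Order the components of $p$-quotients by rank. By Lemma \ref{L:abacus}(i), the shift
\[
(\varnothing,\rho^1,\dots,\rho^{p-1})\longmapsto(\rho^1,\dots,\rho^{p-1},\varnothing)
\]
is a bijection from the $p$-regular to the $p$-restricted partitions in $B$, and it lowers $h$ by $w$. Hence $\sum_D\delta_D=0$, and so every $\delta_D$ is zero.

Thus all composition factors of $eD$ have the same degree. By the K\"unneth formula, $\Ext^1$ between two modules of the form \eqref{E:simple} vanishes unless their degrees differ by $1$. So $eD$ is semi-simple. It follows that the restriction of $D$ to $(\sym{p})^w$ has a summand $D_{c_1}\boxtimes\dots\boxtimes D_{c_w}$. This summand has dimension prime to $p$, and hence complexity $w$. Therefore $c(D)\geq w$, and equality holds.
\end{proof}

\section{Defect two blocks}\label{S:wt2}

In this section $p$ is odd, and $Q$ is the group generated by the $p$-cycle $(1,2,\dots,p)$. The main ingredient is the following proposition, which we prove at the end of the section.

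\begin{prop}\label{P:key}
Let $D$ be a simple $\F\sym{n}$-module of complexity $1$ which is not free as an $\F Q$-module. Then $D$ lies in a block of weight $1$.
\end{prop}

\begin{cor}\label{C:11}
Let $\lambda$ be a $p$-regular partition of weight $2$. If $\eps_i(\lambda)=\varphi_i(\lambda)=1$ for some $i$, then $c(D^\lambda)=2$.
\end{cor}

\begin{proof}
By Lemma \ref{L:weight}, $D^{\tilde e_i\lambda}$ has weight $1$. It is therefore relatively $Q$-projective but not projective, so it is not free over $Q$. By Theorem \ref{T:branch}(i), neither is $D^\lambda$. Proposition \ref{P:key} now excludes $c(D^\lambda)=1$.
\end{proof}

We call a $p$-regular partition $\lambda$ of weight $2$ \emph{$i$-critical} if $\eps_i(\lambda)=1$ and $\varphi_i(\lambda)=2$, and \emph{critical} if this holds for some $i$. In this case $\tilde e_i\lambda$ is a core by Lemma \ref{L:weight}, so its $i$-signature is ${+}{+}{+}$. Applying $\tilde f_i$, we see that all runners of $\lambda$ other than runner $i$ are flush, and that for some $x\equiv i$ the runners $i-1$ and $i$ are as follows:
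\begin{equation}\label{E:picture}
\begin{array}{cc|l}
i-1&i&\text{position on runner }i\\ \hline
\bullet&\bullet&x-3p\\
\bullet&\circ&x-2p\\
\bullet&\circ&x-p\\
\circ&\bullet&x
\end{array}
\end{equation}
Here $\bullet$ is a bead and $\circ$ a gap. On these two runners, all earlier positions are beads and all later positions are gaps.

\begin{lem}\label{L:theta}
Let $\theta=(p+1,1^{p-1})$.
\begin{enumerate}
\item[(i)] $\theta$ is $0$-critical, and $\eps_j(\theta)=\varphi_j(\theta)=0$ for all $j\neq0$.
\item[(ii)] If $\lambda$ is $i$-critical and $\eps_j(\lambda)=0$ for all $j\neq i$, then $\lambda=\theta$. In particular, $\theta^*=\theta$.
\item[(iii)] $c(D^\theta)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The partition $\theta$ is obtained from the empty partition by moving the bead at $-p$ to $p$. Its $0$-signature is ${+}{+}{-}$, its $1$-signature is ${-}{+}$, and its other signatures are empty. This gives (i).

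In (ii) we have $m_j\geq0$ for every $j$. The core of $\lambda$ thus has no removable node, and is empty. Since $m_i=1$, we get $i=0$. By \eqref{E:picture}, the first gap of the core on this runner is $x-p$, so $x=p$ and $\lambda=\theta$. By Theorem \ref{T:branch}(iii), this applies to $\lambda=\theta^*$.

For (iii), Theorem \ref{T:branch}(ii) shows that the restriction of $D^\theta$ to $\sym{2p-1}$ is the projective module $D^{\tilde e_0\theta}$. So $D^\theta$ is free over $Q$. If $E\cong C_p\times C_p$ is a Sylow $p$-subgroup of $\sym{2p}$ containing $Q$, then $V_E(D^\theta)$ is a proper subvariety of the plane $V_E$. Hence $c(D^\theta)\leq1$, and $D^\theta$ is not projective.
\end{proof}

The next lemma is a variant of \cite[Lemma 3.1]{Fayers}.

\begin{lem}\label{L:up}
Any core can be transformed into the core of a Rouquier block of weight $2$ by successive interchanges of runners $j-1$ and $j$, each applied to a core with $m_j\neq-1$.
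\end{lem}

\begin{proof}
Number the runners by their first gaps $q_0<\dots<q_{p-1}$, and let each keep its number as it moves. Interchanging a runner successively with the $p-1$ runners cyclically to its right raises its first gap by $p$ relative to all the others. Do this $2a$ times to the runner numbered $a$, for $a=p-1,\dots,1$ in turn. Every difference $q_a-q_{a-1}$ then increases by $2p$, so the final core is as required.

While the runner numbered $a$ is moving, $q_b-q_a$ is negative for $b<a$ and greater than $2p$ for $b>a$. It is therefore never $p+1$, which is the value corresponding to $m_j=-1$.
\end{proof}

\begin{thm}\label{T:wt2}
Let $p$ be odd, and let $\lambda$ be a $p$-regular partition of weight $2$. Then $c(D^\lambda)=1$ if $\lambda=(p+1,1^{p-1})$, and $c(D^\lambda)=2$ otherwise.
\end{thm}

\begin{proof}
Let $\X$ be the set of $p$-regular partitions $\lambda\neq\theta$ of weight $2$ with $c(D^\lambda)=1$. By Lemma \ref{L:theta}(iii), it suffices to show that $\X$ is empty. Suppose that it is not.

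The involutions $\lambda\mapsto\lambda^*$ and $s_j$ preserve weight and complexity, by Theorem \ref{T:branch}(iii) and \eqref{E:same}. By Lemma \ref{L:theta}, they fix $\theta$ whenever they are defined on it. So they preserve $\X$. For $\lambda\in\X$ and any $j$, Lemma \ref{L:weight} and Corollary \ref{C:11} show that $\eps_j(\lambda)\varphi_j(\lambda)$ is $0$ or $2$. Thus $s_j\lambda$ is defined unless $\lambda$ is $j$-critical or $m_j=-1$.

If $\X$ had no critical member, Lemma \ref{L:up} would therefore produce a member of $\X$ in a Rouquier block, contrary to Theorem \ref{T:Rouq}. So we may choose a critical $\lambda\in\X$ of least size. Say that it is $i$-critical, with $x$ as in \eqref{E:picture}.

By Lemma \ref{L:theta}(ii), there is some $j\neq i$ with $k=\eps_j(\lambda)>0$. Since $p$ is odd, we may assume that $j\neq i+1$, replacing $(\lambda,i,j)$ by $(\lambda^*,-i,-j)$ if necessary. Runners $j-1$ and $j$ are then flush, so the $j$-signature consists of $k$ minus signs. Interchanging these runners gives a smaller partition $\mu=s_j\lambda\in\X$. There are three cases.

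If $j\neq i-1$, then runners $i-1$ and $i$ are untouched. So $\mu$ is $i$-critical, contrary to the choice of $\lambda$.

If $j=i-1$, then runner $i$ is untouched, and runner $i-1$ of $\mu$ is flush with first gap $x-1-kp$. When $k=1$, the $i$-signature of $\mu$ is ${+}{-}$, contrary to Corollary \ref{C:11}.

Finally, when $j=i-1$ and $k\geq2$, the $i$-signature of $\mu$ has only minus signs. Interchanging runners $i-1$ and $i$ gives a still smaller partition $s_i\mu\in\X$, which has the configuration \eqref{E:picture} on runners $i-2$ and $i-1$. It is $(i-1)$-critical, again contrary to the choice of $\lambda$.
\end{proof}

It remains to prove the proposition.

\begin{proof}[Proof of Proposition \ref{P:key}]
Let $G=\sym{n}$ and $N=N_G(Q)$. Then $N=N_0\times H$, where $N_0=N_{\sym{p}}(Q)$ has order $p(p-1)$ and $H$ is the symmetric group on $\{p+1,\dots,n\}$. Choose an indecomposable summand $X$ of the restriction of $D$ to $N$ which is not free over $Q$. Then $c(X)=1$, and Theorem \ref{T:var} gives $V_N(X)=\ell_N(Q)$. Since $Q$ is normal in $N$ and is not contained in $H$, the same theorem shows that $X$ is projective over $H$.

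Let $I=\Tr_1^N(\End_\F(X))$. As $X$ is not projective, $I$ is a proper ideal of the local ring $\End_N(X)$.

\emph{Step 1: every $f\in\End_N(X)\setminus I$ is invertible.}
Let $\pi$ be an $N$-equivariant projection of $D$ onto $X$, and extend $f$ by zero on $\ker\pi$. By Schur's lemma, $\Tr_N^G(f)$ is a scalar $\alpha$. Mackey's formula gives
\[
\alpha\pi=f+\sum_g\Tr_{K_g}^N(\pi\,gfg^{-1}\,\pi),\qquad K_g=N\cap gNg^{-1},
\]
where $g$ runs over representatives of the double cosets $NgN\neq N$.

For such $g$ we have $Q\neq gQg^{-1}$, and each of these two groups is normal in $K_g$ if it lies in $K_g$. By Theorem \ref{T:var}, the varieties $V_{K_g}(X)$ and $V_{K_g}(gX)$ meet only in $0$, so $\Hom_\F(X,gX)$ is projective over $K_g$. Every $K_g$-homomorphism $X\to gX$ is thus a relative trace from the trivial group. The map $\pi\,gfg^{-1}\,\pi$ factors through such a homomorphism, so each term of the sum lies in $I$. Hence $f\equiv\alpha\pmod I$. Since $f\notin I$, we have $\alpha\neq0$, and $f$ is invertible.

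\emph{Step 2: a linear form vanishing on $I$.}
The $\F H$-module $\End_\F(X)$ is projective, and $\tr$ factors through its coinvariants. So there is a unique linear form $t$ on $\End_H(X)$ such that
\[
t(\Tr_1^H\gamma)=\tr\gamma\qquad(\gamma\in\End_\F(X)).
\]
It is invariant under conjugation by $N_0$. It vanishes on $I$, because
\[
t(\Tr_1^N\gamma)=\tr(\Tr_1^{N_0}\gamma)=|N_0|\tr\gamma=0.
\]

\emph{Step 3: an endomorphism on which $t$ does not vanish.}
The functor $\Hom_H(-,X)$ is exact. So, as an $\F N_0$-module, $X\cong\Hom_H(\F H,X)$ is filtered by modules $\Hom_H(S,X)$ with $S$ a simple $\F H$-module. Choose $S$ such that $U=\Hom_H(S,X)$ is not free over $Q$, and write $U=U_0\oplus U_1$ with $U_0$ an indecomposable non-projective $\F N_0$-module. The indecomposable $\F N_0$-modules have dimension at most $p$, with equality only for the projective ones \cite[\S6]{Alperin}. Thus $d=\dim U_0$ is prime to $p$.

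The pairing
\[
U\times\Hom_H(X,S)\to\F,\qquad(u,v)\mapsto t(uv),
\]
is $N_0$-invariant. It is also non-degenerate, since for all linear maps $\gamma\colon X\to S$ and $\gamma'\colon S\to X$ we have
\[
t\bigl(u\Tr_1^H(\gamma)\bigr)=\tr(u\gamma),\qquad t\bigl(\Tr_1^H(\gamma')\,v\bigr)=\tr(\gamma'v).
\]
Let $u_1,\dots,u_d$ be a basis of $U_0$, and let $v_1,\dots,v_d$ be the dual basis of $U_1^\perp\cong U_0^*$. The tensor $\sum_k u_k\otimes v_k$ is $N_0$-invariant. Hence $f=\sum_k u_kv_k$ belongs to $\End_N(X)$, and $t(f)=d\neq0$.

By Steps 1 and 2, $f$ is invertible, so $X=\sum_k u_k(S)$. Over $H$, therefore, $X$ is a direct sum of copies of $S$. Since $X$ is projective over $H$, the simple module $S$ is projective. It follows that $X$ lies in a block of $N_0\times H$ with defect group $Q$. As $X$ is not projective, it has vertex $Q$. By Theorem \ref{T:Nagao}, the block of $D$ has defect group $Q$, and so it has weight $1$.
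\end{proof}

\begin{thebibliography}{99}

\bibitem{Alperin} J. L. Alperin, \emph{Local representation theory}, Cambridge University Press, 1986.

\bibitem{Benson} D. J. Benson, \emph{Representations and cohomology II}, Cambridge University Press, 1991.

\bibitem{Benson95} D. J. Benson, Cohomology of modules in the principal block of a finite group, \emph{New York J. Math.} 1 (1995), 196--205.

\bibitem{BC} D. J. Benson and J. F. Carlson, Nilpotent elements in the Green ring, \emph{J. Algebra} 104 (1986), 329--350.

\bibitem{CR} J. F. Carlson and J. Rickard, Blocks and support varieties, arXiv:1311.0554.

\bibitem{CK} J. Chuang and R. Kessar, Symmetric groups, wreath products, Morita equivalences, and Brou\'e's abelian defect group conjecture, \emph{Bull. London Math. Soc.} 34 (2002), 174--184.

\bibitem{Fayers} M. Fayers, Irreducible Specht modules for Hecke algebras of type A, \emph{Adv. Math.} 193 (2005), 438--452.

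\bibitem{GKM} H. Geranios, A. Kleshchev and L. Morotti, On self-extensions of irreducible modules over symmetric groups, arXiv:2006.12961.

\bibitem{HN} D. J. Hemmer and D. K. Nakano, Support varieties for modules over symmetric groups, \emph{J. Algebra} 254 (2002), 422--440.

\bibitem{JK} G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{Jiang} Y. Jiang, On the complexities of some simple modules of symmetric groups, arXiv:1810.01144.

\bibitem{Kleshchev} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

\bibitem{Knorr} R. Kn\"orr, On the vertices of irreducible modules, \emph{Ann. of Math.} 110 (1979), 487--499.

\bibitem{Lim} K. J. Lim, The complexity of the Specht modules corresponding to hook partitions, \emph{Arch. Math.} 93 (2009), 11--22.

\bibitem{LT} K. J. Lim and K. M. Tan, The complexities of some simple modules of the symmetric groups, arXiv:1108.1025.

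\bibitem{LW} K. J. Lim and J. Wang, Small modules with interesting rank varieties, arXiv:2205.01978.

\end{thebibliography}

\end{document}
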